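# Sharp rates for the path-dependent McKean–Vlasov particle method, and empirical Wasserstein bounds without the critical logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the worst-case error of the Bernou–Liu particle method for path-dependent McKean–Vlasov equations, for all numbers of particles and time steps. The main ingredient is the exact worst-case order of $\mathbb E\sup_t W_p^p(\mu^N_t,\mu_t)$ for $N$ independent copies of a Hölder continuous process in $\mathbb R^d$, for every $p>1$ and every moment order $q>p$. The supremum over time costs only a constant factor. The estimate also improves the Fournier–Guillin bound at a single time: their factor $\log N$ in the critical case $p=d/2$ can be removed, for arbitrary laws, whenever $d\ge3$.

## 1. Introduction

### 1.1 Setting

Fix $d,d'\ge1$, $T,L>0$, $\gamma\in(0,1]$ and $2\le p<q<\infty$. Let $B$ be a $d'$-dimensional Brownian motion independent of $X_0$. Consider the equation in $\mathbb R^d$

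$$
X_t=X_0+\int_0^t b(s,X_{\cdot\wedge s},\mu_{\cdot\wedge s})\,ds+\int_0^t\sigma(s,X_{\cdot\wedge s},\mu_{\cdot\wedge s})\,dB_s,\qquad \mu_t=\mathcal L(X_t). \tag{1}
$$

The coefficients are defined on $[0,T]\times C([0,T],\mathbb R^d)\times C([0,T],\mathcal P_p(\mathbb R^d))$. Put $d_p(\mu,\nu)=\sup_tW_p(\mu_t,\nu_t)$. Let $\mathfrak C$ be the class of triples $(b,\sigma,\mu_0)$ such that, for $\varphi\in\{b,\sigma\}$:

- **(A1)** $\|X_0\|_q\le L$ and $|\varphi(t,0,\delta_0)|\le L$.
- **(A2)** $|\varphi(t,x,\mu)-\varphi(t,y,\nu)|\le L(\|x-y\|_\infty+d_p(\mu,\nu))$.
- **(A3)** $|\varphi(t,x,\mu)-\varphi(s,x,\mu)|\le L(1+\|x\|_\infty+d_p(\mu,\delta_0))|t-s|^\gamma$.

These are the assumptions of Bernou and Liu [BL], with $q=p+\varepsilon_0$ and all constants collected in $L$. Under them, (1) has a unique strong solution with $\mathbb E\|X\|_\infty^p<\infty$; see [BL] and [DPT, Theorem A.3].

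Let $h=T/M$ and $t_m=mh$. For a path or flow of measures $y$, let $I_my$ agree with $y$ at $t_0,\dots,t_m$, be affine between these times, and be constant after $t_m$. Take independent copies $(X_0^i,B^i)_{i\le N}$ of $(X_0,B)$. The particle method of [BL] starts from $\widetilde X^i_0=X^i_0$ and sets, for $t\in[t_m,t_{m+1}]$,

$$
\widetilde X^i_t=\widetilde X^i_{t_m}+b(t_m,I_m\widetilde X^i,I_m\widetilde\mu)(t-t_m)+\sigma(t_m,I_m\widetilde X^i,I_m\widetilde\mu)(B^i_t-B^i_{t_m}),
$$

where $\widetilde\mu_t=\frac1N\sum_i\delta_{\widetilde X^i_t}$. Let $X^i$ solve (1) with data $(X^i_0,B^i)$. We consider four errors:

$$
\begin{aligned}
\mathcal E_1&=\Big\|\max_{m\le M}W_p(\widetilde\mu_{t_m},\mu_{t_m})\Big\|_p,&\qquad
\mathcal E_2&=\Big\|\sup_{t\le T}W_p(\widetilde\mu_t,\mu_t)\Big\|_p,\\
\mathcal E_3&=\mathbb W_p(\mathcal L(\widetilde X^1),\mathcal L(X)),&
\mathcal E_4&=\Big\|\sup_{t\le T}|\widetilde X^1_t-X^1_t|\Big\|_p .
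\end{aligned}
$$

Here $\mathbb W_p$ is the Wasserstein distance on path space with the supremum norm. Clearly $\mathcal E_1\le\mathcal E_2$ and $\mathcal E_3\le\mathcal E_4$.

Throughout, for $1<p<q$,

$$
\kappa=\min\Big\{\frac12,\frac pd\Big\},\qquad q_*=\frac p{1-\kappa},\qquad
R(N)=\begin{cases}N^{-\kappa},&q>q_*,\\ (\log(eN)/N)^{\kappa},&q=q_*,\\ N^{-(1-p/q)},&q<q_*.\end{cases}
$$

### 1.2 Previous results

**One time.** Let $\mu^N$ be the empirical measure of $N$ independent samples from a law $\mu$ with $\int|x|^qd\mu\le1$. For $q\ne q_*$, Fournier and Guillin [FG] proved

$$
\mathbb EW_p^p(\mu^N,\mu)\le C\big(R(N)+\mathbf 1_{\{p=d/2\}}N^{-1/2}\log(1+N)\big). \tag{2}
$$

See [F] for explicit constants and [DM] for weak moment assumptions. A logarithm is necessary when $(p,d)=(1,2)$ [AKT]. For $d\ge3$, it is known to be absent for regular laws, such as densities bounded above and below on the torus [Di]. To my knowledge it has not been removed for general laws.

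**Supremum over time.** For independent copies of a process with suitable moment and increment bounds, Horowitz and Karandikar [HK] obtained the exponent $2/(d+8)$ for $\mathbb E\sup_tW_2^2$. Bernou and Liu extended this to $\mathbb E\sup_tW_p^p\le C_\delta N^{-p/(d+4p)+\delta}$.

Under square-exponential moments, the deviation bounds of [BGV] and [J] apply at distances of order $N^{-1/(d+2)+\delta}$ and above. A bound $O(N^{-1/2})$ on $\mathbb E\sup_tW_p^p$ for a class of one-dimensional particle systems is stated in [PW, Proposition A.6]. He and Yuan [HY] showed that the sharp rate for empirical *path laws* of Itô processes is $(\log N)^{-1/2}$, so polynomial rates cannot be obtained through the path-space distance.

**The particle method.** Put $a=\min\{\frac1{2p},\frac1d,\frac1p-\frac1q\}$ and $\beta=\min\{\gamma,\frac12\}$. For suitable $M$, the results of [BL] bound $\mathcal E_1$ and $\mathcal E_3$ by $N^{-a\beta p/(1+\beta p)}$, up to logarithms. When $q\ge d+2p+1$, they also give $C_\delta N^{-1/(d+4p)+\delta}$. I know of no better bounds under (A1)–(A3).

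### 1.3 New results

**Theorem 1.** There are $c,C>0$, depending only on $d,d',p,q,\gamma,L,T$, such that for all $N,M\ge1$ and each $\ell\in\{1,2,3,4\}$,

$$
c\,\varepsilon(N,M)\le\sup_{\mathfrak C}\mathcal E_\ell\le C\,\varepsilon(N,M),
\qquad
\varepsilon(N,M)=R(N)^{1/p}+M^{-\gamma}+\sqrt{\frac{\log(eM)}M}.
$$

For $q\ne q_*$ and $M$ large, the rate is therefore exactly $N^{-a}$. The exponent $a$ is strictly larger than the exponents of [BL] in every regime. For example, take $p=2$, $\gamma\ge\frac12$ and enough moments:

| Dimension | [BL], up to $N^{o(1)}$ | Theorem 1 |
|---|---|---|
| $d\le4$ | $N^{-1/8}$ | $N^{-1/4}$ |
| $5\le d\le8$ | $N^{-1/(2d)}$ | $N^{-1/d}$ |
| $d>8$ | $N^{-1/(d+8)}$ | $N^{-1/d}$ |

Sharpness is meant in the worst case over $\mathfrak C$. The extremal examples may depend on $N$ and $M$, and particular equations may converge faster.

Theorem 1 rests on the next result. For $x:[0,1]\to\mathbb R^d$ write
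$$\|x\|_{C^\alpha}=\|x\|_\infty+\sup_{s\ne t}\frac{|x_t-x_s|}{|t-s|^\alpha}.$$

**Theorem 2.** Let $d\ge1$, $1<p<q<\infty$ and $\alpha\in(0,1]$.

(a) Let $X^1,\dots,X^N$ be independent copies of a continuous process $(X_t)_{t\in[0,1]}$ with $\mathbb E\|X\|_{C^\alpha}^q<\infty$. Put $\mu_t=\mathcal L(X_t)$ and $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$. Then

$$
\mathbb E\sup_{t\in[0,1]}W_p^p(\mu^N_t,\mu_t)\le C_{d,p,q,\alpha}\,\big(\mathbb E\|X\|_{C^\alpha}^q\big)^{p/q}R(N).
$$

(b) For every $N$ there is a law $\mu$ on $\mathbb R^d$ with $\int|x|^qd\mu\le1$ and $\mathbb EW_p^p(\mu^N,\mu)\ge c_{d,p,q}R(N)$. Thus (a) is sharp already for constant paths.

Applied to constant paths, part (a) removes the logarithmic term from (2) for all $p>1$. In particular, **for $d\ge3$, $p=d/2$, $q>d$ and every law $\mu$ with a finite $q$-th moment,**

$$
\mathbb EW_p^p(\mu^N,\mu)\le C_{d,q}\Big(\int|x|^qd\mu\Big)^{p/q}N^{-1/2}.
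$$

This includes $W_2$ in $\mathbb R^4$. Theorem 2 also settles the borderline moment $q=q_*$ excluded from (2).

### 1.4 Method and credit

Multiscale bounds on $W_p$ go back to Dudley [Du]; see also [BLG, DSS, FG, WB]. When $p=d/2$, these bounds charge $N^{-1/2}$ to each of about $\log N$ scales. We prove a refined inequality in which small fluctuations of mass are charged only where $\mu$ has *holes*, that is, where its density drops by a fixed factor from one scale to a finer one. A telescoping argument bounds the total contribution of the holes over all scales. The inequality does not need nested partitions, so time can be discretized differently at each spatial scale. This handles the supremum over time.

The proof uses two standard devices from harmonic analysis: a Whitney-type stopping rule and randomly shifted dyadic grids. The reduction to bounded paths adapts the shell decomposition of [DSS, FG]. Section 6 uses synchronous coupling [S], as does [BL].

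Besides standard stochastic calculus, we use two classical facts.

*Kantorovich duality* [V, Theorem 5.10]. For $\mu,\nu\in\mathcal P_p(\mathbb R^d)$, $W_p^p(\nu,\mu)$ is the supremum of $\int f\,d\nu-\int g\,d\mu$ over bounded continuous $f,g$ with $f(x)-g(y)\le|x-y|^p$ for all $x,y$.

*Bounded differences* [BLM, §§2.5 and 6.1]. Let $G_1,\dots,G_n$ be functions of $N$ independent variables. Suppose each changes by at most $A/N$ when one variable is changed. Then each $G_i-\mathbb EG_i$ is sub-Gaussian with variance factor $A^2/(4N)$, and so

$$
\mathbb E\max_{i\le n}|G_i-\mathbb EG_i|\le A\sqrt{\frac{\log(2n)}{2N}}. \tag{3}
$$

## 2. A deterministic transport inequality

In Sections 2–4, $p>1$ and $|\cdot|$ is the maximum norm on $\mathbb R^d$. This choice affects only constants. Write

$$
Q(x,r)=\{y:|y-x|\le r\},\qquad r_j=2^{-j},\qquad \Lambda_j=r_j\mathbb Z^d\cap[-1,1]^d.
$$

For $j\ge0$ we have $\#\Lambda_j\le3^d2^{jd}$, and each point lies in at most $5^d$ of the cubes $Q(z,2r_j)$, $z\in\Lambda_j$.

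Let $P,P'$ be probability measures on a measurable space $E$. Let $\xi:E\to[-1,1]^d$ and $Z_j:E\to\Lambda_j$ be measurable maps with

$$
Z_0=0,\qquad |Z_j-\xi|\le r_j\quad(j\ge0). \tag{4}
$$

In particular $|Z_{j+1}-Z_j|\le\frac32r_j$. Let $\mu$ and $\nu$ be the laws of $\xi$ under $P$ and $P'$. For $z\in\Lambda_j$ set

$$
m_j(z)=P(Z_j=z),\qquad D_j(z)=\sum_{z'\in\Lambda_{j+1}}\big|(P'-P)(Z_j=z,\ Z_{j+1}=z')\big|.
$$

For $x\in\mathbb R^d$ set $a_n(x)=P(|Z_{n+1}-x|\le\frac32r_n)$. By (4),

$$
\mu(Q(x,r_n))\le a_n(x)\le\mu(Q(x,2r_n)). \tag{5}
$$

Let $c_0=16^{-d}/4$. For $j,k\ge0$ and $z\in\Lambda_j$, define the set of holes and its relative volume by

$$
H_{j,k}(z)=\{x\in Q(z,2r_j):a_{j+k}(x)\le c_02^{-kd}m_j(z)\},\qquad
\theta_{j,k}(z)=\frac{\operatorname{vol}H_{j,k}(z)}{(4r_j)^d}\in[0,1].
$$

These do not depend on $P'$.

**Proposition 3.** There are $\eta,C>0$, depending only on $d$ and $p$, such that

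$$
W_p^p(\nu,\mu)\le C\sum_{j,k\ge0}2^{-jp-k(p-1)}F_{j,k},
$$

where

$$
F_{j,k}=\sum_{z\in\Lambda_j}\Big[\theta_{j,k}(z)D_j(z)+\big(D_j(z)-\eta4^{-k}m_j(z)\big)_+\Big].
$$

*Proof.* Fix an admissible pair $f,g$ in the duality formula. It suffices to bound $\int f\,d\nu-\int g\,d\mu$. By adding an arbitrarily small constant to $g$, we may assume $g>f$ everywhere.

**Step 1: a local scale.** For fixed $x$, the function $r\mapsto\min_{Q(x,r)}g-\max_{Q(x,r)}f$ is continuous, nonincreasing and positive at $0$. Hence there is a unique $\lambda(x)>0$ with

$$
\min_{Q(x,\lambda(x))}g-\max_{Q(x,\lambda(x))}f=\lambda(x)^p .
$$

The function $\lambda$ is $1$-Lipschitz. Indeed, if $r=\lambda(x)-|x-y|>0$, then $Q(y,r)\subset Q(x,\lambda(x))$. Thus $\min_{Q(y,r)}g-\max_{Q(y,r)}f\ge r^p$, which gives $\lambda(y)\ge r$.

Define the continuous function $u(x)=\max_{Q(x,\lambda(x))}f$. Then

$$
f(y)\le u(x)\le g(y)-\lambda(x)^p\qquad\text{whenever }|y-x|\le\lambda(x). \tag{6}
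$$

Since $u(y)=\min_{Q(y,\lambda(y))}g-\lambda(y)^p$, admissibility gives, for all $x,y$,

$$
u(x)-u(y)\le(|x-y|+\lambda(x)+\lambda(y))^p+\lambda(y)^p.
$$

Using this also with $x$ and $y$ exchanged, we obtain

$$
|u(x)-u(y)|\le C\lambda(x)^p\qquad\text{whenever }|y-x|\le\lambda(x)/2. \tag{7}
$$

**Step 2: a Poincaré inequality.** Given $x,y$, walk along the segment from $x_0=x$ to $y$, taking from $x_i$ a step of length $\min\{\lambda(x_i)/2,|y-x_i|\}$. The walk ends because $\lambda$ has a positive minimum on the segment.

Along a step of full length, $\lambda\ge\lambda(x_i)/2$, so the line integral of $\lambda^{p-1}$ is at least $(\lambda(x_i)/2)^p$. At the last step, $\lambda(x_i)\le2\lambda(y)$. Summing (7) gives

$$
|u(x)-u(y)|\le C|x-y|\int_0^1\lambda((1-s)x+sy)^{p-1}ds+C\lambda(y)^p. \tag{8}
$$

Suppose $\lambda(z)\le3r_j$, and let $Q=Q(z,2r_j)$. Then $\lambda\le5r_j$ on $Q$. If $x,y$ are independent and uniform on $Q$, then $(1-s)x+sy$ lies in $Q$ and has density at most $2^d/\operatorname{vol}Q$. By (8), the mean of $|u(x)-u(y)|$ is therefore at most $Cr_j^{1-d}\int_Q\lambda^{p-1}$.

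Let $u_j(z)$ be the average of $u$ over $Q(z,r_j)$. If $|z'-z|\le\frac32r_j$, both $Q(z,r_j)$ and $Q(z',r_{j+1})$ lie in $Q$ and have volume comparable to that of $Q$. Hence

$$
|u_{j+1}(z')-u_j(z)|\le Cr_j^{1-d}\int_{Q(z,2r_j)}\lambda^{p-1}dx
\qquad\text{if }\lambda(z)\le3r_j\text{ and }|z'-z|\le\tfrac32r_j. \tag{9}
$$

**Step 3: stopping.** On $E$ define $J=\min\{j\ge0:\lambda(Z_j)>3r_j\}$. This is bounded, because $\lambda$ has a positive minimum on $[-1,1]^d$.

If $\lambda(Z_j)>3r_j$, then $\lambda(Z_{j+1})>3r_j-\frac32r_j=3r_{j+1}$. Thus $\{J>j\}=\{\lambda(Z_j)\le3r_j\}$, and $U=u_J(Z_J)$ satisfies

$$
U=u_0(0)+\sum_{j\ge0}\mathbf 1_{\{\lambda(Z_j)\le3r_j\}}\big(u_{j+1}(Z_{j+1})-u_j(Z_j)\big). \tag{10}
$$

For $x\in Q(Z_J,r_J)$ we have $\lambda(x)>2r_J\ge|x-\xi|$, and therefore also $\lambda(\xi)\le2\lambda(x)$. Averaging (6) over these $x$ gives

$$
f(\xi)\le U\le g(\xi)-2^{-p}\lambda(\xi)^p.
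$$

Consequently,

$$
\int f\,d\nu-\int g\,d\mu\le\int U\,d(P'-P)-2^{-p}\int\lambda^pd\mu .
$$

Let $S_n=\{x:\frac52r_n<\lambda(x)\le5r_n\}$. When $\lambda(z)\le3r_j$, the sets $S_{j+k}$, $k\ge0$, cover $Q(z,2r_j)$. The $j$-th term of (10) is a function of $(Z_j,Z_{j+1})$, so (9) yields

$$
\int f\,d\nu-\int g\,d\mu\le C_1\sum_{j,k\ge0}2^{-k(p-1)}r_j^{p-d}\sum_{z\in\Lambda_j}\int_{Q(z,2r_j)\cap S_{j+k}}D_j(z)\,dx-2^{-p}\int\lambda^pd\mu, \tag{11}
$$

with $C_1=C_1(d,p)$.

**Step 4: absorption.** For $x\in Q(z,2r_j)\setminus H_{j,k}(z)$, (5) gives $m_j(z)\le c_0^{-1}2^{kd}\mu(Q(x,2r_{j+k}))$. Hence, for every $x\in Q(z,2r_j)$,

$$
D_j(z)\le D_j(z)\mathbf 1_{H_{j,k}(z)}(x)+\big(D_j(z)-\eta4^{-k}m_j(z)\big)_++\eta c_0^{-1}4^{-k}2^{kd}\mu(Q(x,2r_{j+k})).
$$

Insert this in (11). The first two terms contribute at most $4^dC_1\sum_{j,k}2^{-jp-k(p-1)}F_{j,k}$.

For the third term, put $n=j+k$ and note that

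$$
2^{-k(p-1)}r_j^{p-d}\,4^{-k}2^{kd}=2^{-k}r_n^{p-d}.
$$

Since the cubes $Q(z,2r_j)$ have bounded overlap, this term contributes at most

$$
C\eta\sum_{n\ge0}r_n^{p-d}\int_{S_n}\mu(Q(x,2r_n))\,dx .
$$

If $x\in S_n$ and $|y-x|\le2r_n$, then $\lambda(y)>r_n/2$. By Fubini's theorem, the last display is at most

$$
4^dC\eta\int\sum_{n:\,r_n<2\lambda(y)}r_n^p\,d\mu(y)\le C_2\eta\int\lambda^pd\mu,
$$

with $C_2=C_2(d,p)$. For $\eta=2^{-p}/C_2$, this is cancelled by the negative term in (11). ∎

## 3. Summing the holes over all scales

**Lemma 4.** In the setting of Section 2, for every $k\ge0$,

$$
\sum_{j\ge0}2^{-jd/2}\sum_{z\in\Lambda_j}\theta_{j,k}(z)\sqrt{m_j(z)}\le C_d(k+1).
$$

*Proof.* For $x\in Q(z,2r_j)$, (4) gives $m_j(z)\le\mu(Q(x,3r_j))$. By (5), $H_{j,k}(z)$ is then contained in

$$
A_j=\{x:\mu(Q(x,r_{j+k}))\le c_02^{-kd}\mu(Q(x,3r_j))\}.
$$

By bounded overlap, the sum in the lemma is at most $(5/4)^d\sum_{j\ge0}\Gamma_j$, where

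$$
\Gamma_j=\int_{A_j}\sqrt{r_j^{-d}\mu(Q(x,3r_j))}\,dx .
$$

Let $s$ be uniform on $[0,16)^d$. For $n\ge-4$, let $\Delta_n(x)$ be the half-open cube of side $r_n$ in the grid $s+r_n\mathbb Z^d$ that contains $x$. These partitions are nested. Put

$$
\rho_n(x)=r_n^{-d}\mu(\Delta_n(x)),\qquad V_n=\int\sqrt{\rho_n}\,dx .
$$

Let $n\le n'$. On a level-$n$ cube of zero mass, both $\rho_n$ and $\rho_{n'}$ vanish. On one of positive mass, $v=\rho_{n'}/\rho_n$ has average $1$, so $1-\sqrt v$ and $\frac12(1-\sqrt v)^2$ have the same average. It follows that

$$
V_n-V_{n'}\ge\frac18\int\sqrt{\rho_n}\,\mathbf 1_{\{\rho_{n'}\le\rho_n/4\}}\,dx\ge0. \tag{12}
$$

Also $V_{-4}\le32^{d/2}$ by Cauchy–Schwarz, because $[-1,1]^d$ meets at most $2^d$ cubes of side $16$.

Fix $x\in A_j$. With probability $(10/16)^d\ge2^{-d}$ over $s$, the cube $\Delta_{j-4}(x)$ contains $Q(x,3r_j)$. On this event,

$$
r_j^{-d}\mu(Q(x,3r_j))\le16^d\rho_{j-4}(x).
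$$

Since $\Delta_{j+k}(x)\subset Q(x,r_{j+k})$ and $x\in A_j$, on the same event

$$
\rho_{j+k}(x)\le c_0r_j^{-d}\mu(Q(x,3r_j))\le\rho_{j-4}(x)/4 .
$$

Fubini's theorem and (12) give $\Gamma_j\le8^{d+1}\mathbb E_s[V_{j-4}-V_{j+k}]$. The sequence $V_n$ is nonnegative and nonincreasing, so telescoping gives

$$
\sum_{j\ge0}(V_{j-4}-V_{j+k})\le(k+4)V_{-4}\le32^{d/2}(k+4). \qquad ∎
$$

## 4. Proof of Theorem 2(a)

### 4.1 Expectations

**Lemma 5.** In the setting of Section 2, let $P'$ be the empirical measure of $N$ independent samples from $P$. Then

$$
\sum_{j,k\ge0}2^{-jp-k(p-1)}\mathbb EF_{j,k}\le C_{d,p}N^{-\kappa}.
$$

*Proof.* Given $Z_j=z$, the map $Z_{j+1}$ has at most $7^d$ possible values. The binomial variance formula and Cauchy–Schwarz give

$$
\mathbb ED_j(z)^2\le7^dm_j(z)/N. \tag{13}
$$

Put $s_j=2^{jd/2}N^{-1/2}$. By (13), Cauchy–Schwarz and $\sum_zD_j(z)\le2$,

$$
\sum_z\mathbb ED_j(z)\le C\min\{s_j,1\}. \tag{14}
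$$

If $p\ne d/2$, summing geometric series gives $\sum_j2^{-jp}\min\{s_j,1\}\le CN^{-\kappa}$. Since $F_{j,k}\le2\sum_zD_j(z)$ and $p>1$, the lemma follows in this case.

Now let $p=d/2$. By (13) and Lemma 4,

$$
\sum_j2^{-jp}\sum_z\theta_{j,k}(z)\,\mathbb ED_j(z)\le C(k+1)N^{-1/2}. \tag{15}
$$

For $y>0$ we have $(D-y)_+\le D^2/(4y)$. Thus (13) gives

$$
\mathbb E\big(D_j(z)-\eta4^{-k}m_j(z)\big)_+\le C4^k/N .
$$

This also holds if $m_j(z)=0$, since then $D_j(z)=0$ almost surely. The sum of these expectations over $z$ is at most $C4^ks_j^2$, and it is also bounded by (14). As $2^{-jp}=N^{-1/2}/s_j$, we get

$$
\sum_j2^{-jp}\sum_z\mathbb E\big(D_j(z)-\eta4^{-k}m_j(z)\big)_+
\le\frac C{\sqrt N}\sum_j\min\{4^ks_j,\,1,\,s_j^{-1}\}
\le\frac{C(k+1)}{\sqrt N}. \tag{16}
$$

For the last inequality, at most $C(k+1)$ indices satisfy $4^{-k}\le s_j\le1$, and the other terms form two geometric tails.

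Multiply (15) and (16) by $2^{-k(p-1)}$ and sum over $k$. The series converges because $p>1$. ∎

### 4.2 Bounded paths

**Proposition 6.** If $\|X\|_{C^\alpha}\le1$ almost surely, then
$$\mathbb E\sup_tW_p^p(\mu^N_t,\mu_t)\le C_{d,p,\alpha}N^{-\kappa}.$$

*Proof.* Let $E$ be the unit ball of $C^\alpha$, viewed as a subset of $C([0,1],\mathbb R^d)$. Let $P=\mathcal L(X)$ and $P'=\frac1N\sum_i\delta_{X^i}$. Put

$$
n_0=\lceil2/\alpha\rceil,\qquad \tau_j(t)=2^{-n_0j}\lfloor2^{n_0j}t\rfloor .
$$

For $t\in[0,1]$ and $x\in E$, define $\xi^t(x)=x_t$ and $Z^t_0=0$. For $j\ge1$, let $Z^t_j(x)$ be a point of $\Lambda_j$ nearest to $x_{\tau_j(t)}$, with a fixed rule for ties. Then

$$
|Z^t_j-\xi^t|\le r_j/2+2^{-2j}\le r_j\qquad(j\ge1),
$$

so (4) holds. Write $F^t_{j,k}$ for the resulting quantities in Proposition 3.

By its definition, $F^t_{j,k}$ depends on $t$ only through the maps $Z^t_j$, $Z^t_{j+1}$ and $Z^t_{j+k+1}$. The time grids are nested, so these maps are determined by $\tau_{j+k+1}(t)$. As $t$ varies, there are therefore at most $2^{n_0(j+k+1)}+1$ different random variables $F^t_{j,k}$.

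Changing one sample path changes the vector $(D_j(z))_z$ by at most $2/N$ in $\ell^1$. The numbers $\theta_{j,k}(z)\in[0,1]$ and $m_j(z)$ are deterministic, so $F^t_{j,k}$ changes by at most $4/N$. By (3),

$$
\mathbb E\sup_t|F^t_{j,k}-\mathbb EF^t_{j,k}|\le C_\alpha\sqrt{(j+k+1)/N}.
$$

Proposition 3 holds for every $t$ and every realization of the sample. Hence

$$
\mathbb E\sup_tW_p^p(\mu^N_t,\mu_t)\le C\sup_t\sum_{j,k}2^{-jp-k(p-1)}\mathbb EF^t_{j,k}
+\frac C{\sqrt N}\sum_{j,k}2^{-jp-k(p-1)}\sqrt{j+k+1}.
$$

The first term is at most $CN^{-\kappa}$ by Lemma 5. The second is at most $CN^{-1/2}\le CN^{-\kappa}$. ∎

### 4.3 Unbounded paths

By scaling, assume $\mathbb E\|X\|_{C^\alpha}^q\le1$. Partition the space of Hölder paths into

$$
E_0=\{\|x\|_{C^\alpha}\le1\},\qquad E_k=\{2^{k-1}<\|x\|_{C^\alpha}\le2^k\}\quad(k\ge1).
$$

Let $w_k=\mathbb P(X\in E_k)$. Let $N_k$ be the number of sample paths in $E_k$, and put $\widehat w_k=N_k/N$. Let $\mu_{k,t}$ be the law of $X_t$ given $X\in E_k$. Let $\widehat\mu_{k,t}$ be the empirical measure at time $t$ of the sample paths in $E_k$.

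For each $k$, couple mass $w_k\wedge\widehat w_k$ optimally between these two measures. Couple the remaining mass arbitrarily, and use $|x-y|^p\le2^{p-1}(|x|^p+|y|^p)$. This gives, for all $t$,

$$
W_p^p(\mu^N_t,\mu_t)\le\sum_{k:N_k\ge1}(w_k\wedge\widehat w_k)W_p^p(\widehat\mu_{k,t},\mu_{k,t})+2^{p-1}\sum_k2^{kp}|w_k-\widehat w_k|.
$$

Condition on which set $E_k$ contains each sample path. The paths in $E_k$ are then independent with law $\mathcal L(X\mid X\in E_k)$. By Proposition 6, the conditional expectation of $\sup_tW_p^p(\widehat\mu_{k,t},\mu_{k,t})$ is at most $C2^{kp}N_k^{-\kappa}$.

When $N_k\ge1$, the inequality $w_k\wedge\widehat w_k\le w_k^{1-\kappa}\widehat w_k^{\kappa}$ gives

$$
(w_k\wedge\widehat w_k)N_k^{-\kappa}\le\min\{w_k,\ w_k^{1-\kappa}N^{-\kappa}\}.
$$

Since $\kappa\le\frac12$, the quantity $\mathbb E|w_k-\widehat w_k|\le\min\{2w_k,\sqrt{w_k/N}\}$ is at most twice the same minimum. Therefore

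$$
\mathbb E\sup_tW_p^p(\mu^N_t,\mu_t)\le C\sum_{k\ge0}2^{kp}\min\{w_k,\ w_k^{1-\kappa}N^{-\kappa}\}.
$$

Put $v_k=2^{kq}w_k$, so that $\sum_kv_k\le1+2^q$. Let $K=\lceil q^{-1}\log_2N\rceil$. The terms with $k>K$ sum to at most

$$
C2^{-K(q-p)}\le CN^{-(1-p/q)}\le CR(N).
$$

The remaining terms sum to at most

$$
N^{-\kappa}\sum_{k=0}^K2^{k(1-\kappa)(q_*-q)}v_k^{1-\kappa}.
$$

- If $q>q_*$, this is at most $CN^{-\kappa}$.
- If $q=q_*$, Hölder's inequality bounds it by $CN^{-\kappa}(K+1)^\kappa$.
- If $q<q_*$, it is at most $CN^{-\kappa}2^{K(p-q(1-\kappa))}\le CN^{-(1-p/q)}$.

In each case the bound is $CR(N)$. ∎

## 5. Proof of Theorem 2(b)

We return to the Euclidean norm. The examples for $q\ne q_*$ are of a standard kind; compare [FG]. We use two elementary bounds.

First, suppose $\mu$ has atoms $x_k$ of masses $w_k\in[\frac1{2N},\frac12]$, with $x_k$ at distance at least $s_k$ from the rest of the support. Then

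$$
\mathbb EW_p^p(\mu^N,\mu)\ge\sum_ks_k^p\,\mathbb E\big(w_k-\mu^N(\{x_k\})\big)_+\ge c\sum_ks_k^p\sqrt{w_k/N}. \tag{17}
$$

Indeed, a centred binomial variable $S$ with variance $v\ge\frac14$ has $\mathbb ES^4\le v+3v^2\le7v^2$. Hölder's inequality then gives $2\mathbb ES_-=\mathbb E|S|\ge\sqrt{v/7}$.

Second, suppose $s(x)\ge0$ and $\mu(\{y:|y-x|<s(x)\})\le\frac1{2N}$ for $\mu$-almost every $x$. Each such ball contains no sample point with probability at least $\frac12$. Any coupling sends $x$ to a sample point, so

$$
\mathbb EW_p^p(\mu^N,\mu)\ge\frac12\int s^p\,d\mu. \tag{18}
$$

**Case $q>q_*$.** If $\kappa=\frac12$, apply (17) to $\frac12(\delta_0+\delta_{e_1})$. If $\kappa<\frac12$, apply (18) to the uniform law on the unit ball, with $s=(2N)^{-1/d}$.

**Case $q<q_*$.** Put mass $\frac1{2N}$ at $N^{1/q}e_1$ and the rest at $0$. Take $s=N^{1/q}$ at the first point and $s(0)=0$. Then (18) gives $\frac14N^{p/q-1}$.

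**Case $q=q_*$.** The two-point law covers $N<2^q$, so assume $N\ge2^q$. Let $K$ be the largest integer with $K2^{Kq}\le N$. Then $K\ge c\log(eN)$. For $1\le k\le K$ set $w_k=2^{-kq}/K$, which lies in $[\frac1N,\frac12]$.

If $\kappa=\frac12$, put mass $w_k$ at $2^ke_1$ and the remaining mass at $0$. Apply (17) with $s_k=2^{k-1}$.

If $\kappa<\frac12$, spread mass $w_k$ uniformly on the ball with centre $\frac342^ke_1$ and radius $2^{k-3}$, and put the remaining mass at $0$. The $k$-th ball is at distance more than $2^{k-3}$ from the rest of the support. Apply (18) with $s=2^{k-3}(2Nw_k)^{-1/d}$ on that ball and $s(0)=0$.

In both cases $\int|x|^qd\mu\le1$, and

$$
\mathbb EW_p^p(\mu^N,\mu)\ge cN^{-\kappa}\sum_{k=1}^K2^{kp}w_k^{1-\kappa}=c(K/N)^\kappa\ge c'R(N). \qquad ∎
$$

## 6. Proof of Theorem 1

Constants now depend only on $d,d',p,q,\gamma,L,T$.

### 6.1 Regularity of the solution

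Let $\omega(x)=\max_{m<M}\sup_{t\in[t_m,t_{m+1}]}|x_t-x_{t_m}|$. Fix $\alpha=\frac12(\frac12-\frac1q)$, which is positive because $q>2$.

**Lemma 7.** The solution of (1) satisfies

$$
\|X_t-X_s\|_q\le C|t-s|^{1/2},\qquad
\mathbb E\|X\|_{C^\alpha([0,T])}^q\le C,\qquad
\|\omega(X)\|_p\le C\sqrt{\frac{\log(eM)}M}.
$$

These estimates are standard; compare [FN] for the last one. We include a proof to show that the constants are uniform over $\mathfrak C$.

*Proof.* Let $X^*_t=\sup_{s\le t}|X_s|$, and let $b_t,\sigma_t$ be the integrands in (1). By (A1) and (A2), both are bounded by $L(1+X^*_t+\|X^*_t\|_p)$. The Burkholder–Davis–Gundy (BDG) and Gronwall inequalities give $\|X^*_T\|_p\le C$.

The integrands are thus bounded by $C(1+X^*_t)$. The same argument with exponent $q$, after localization, gives $\|X^*_T\|_q\le C$. So there is a random variable $G>1$ with $\|G\|_q\le C$ and $|b_t|+|\sigma_t|\le G$ for all $t$. The first claim follows from BDG. The second follows from Kolmogorov's continuity theorem, since $\alpha<\frac12-\frac1q$.

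For the third claim, put

$$
Y=\omega\Big(\int_0^\cdot\sigma_t\,dB_t\Big),\qquad Y_n=\omega\Big(\int_0^\cdot\sigma_t\mathbf 1_{\{|\sigma_t|\le2^n\}}dB_t\Big).
$$

Then $\omega(X)\le hG+Y$, and $Y=Y_n$ almost surely on $\{G\le2^n\}$. The exponential martingale inequality and a union bound give

$$
\mathbb P(Y_n>2^n\sqrt h\,y)\le2dMe^{-y^2/(2d)}.
$$

Hence $\|Y_n\|_r\le C_r2^n\sqrt{h\log(eM)}$ for every finite $r$. Choose $p'\in(p,q)$ and $r$ with $\frac1p=\frac1{p'}+\frac1r$. By the Hölder and Markov inequalities,

$$
\|Y\|_p\le\sum_{n\ge1}\|Y_n\|_r\,\mathbb P(G>2^{n-1})^{1/p'}\le C\sqrt{h\log(eM)}\sum_{n\ge1}2^{n(1-q/p')}.
$$

The series converges. ∎

### 6.2 Upper bound

Let $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$. Lemma 7 and Theorem 2(a), after rescaling time, give

$$
\Big\|\sup_{t\le T}W_p(\mu^N_t,\mu_t)\Big\|_p\le CR(N)^{1/p}.
$$

Set $e(t)=\|\sup_{v\le t}|\widetilde X^i_v-X^i_v|\|_p$. By exchangeability, this does not depend on $i$. It is finite, by linear growth and induction over the time steps. Matching $\widetilde X^i$ with $X^i$ gives

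$$
\sup_{v\le t}W_p^p(\widetilde\mu_v,\mu^N_v)\le\frac1N\sum_i\sup_{v\le t}|\widetilde X^i_v-X^i_v|^p.
$$

Therefore

$$
\Big\|\sup_{v\le t}W_p(\widetilde\mu_v,\mu_v)\Big\|_p\le e(t)+CR(N)^{1/p}. \tag{19}
$$

Fix $s\in[t_m,t_{m+1})$. For every $v\in[0,T]$, the value $(I_my)_v$ is a convex combination of values $y_{t_l}$ with $l\le m$ and $|t_l-v\wedge s|\le h$. It follows that

$$
\|I_m\widetilde X^i-X^i_{\cdot\wedge s}\|_\infty\le\sup_{v\le s}|\widetilde X^i_v-X^i_v|+2\omega(X^i).
$$

Likewise, convexity of $W_p^p$ and the first bound of Lemma 7 give

$$
d_p(I_m\widetilde\mu,\mu_{\cdot\wedge s})\le\sup_{v\le s}W_p(\widetilde\mu_v,\mu_v)+C\sqrt h .
$$

Combine these bounds with (A2), (A3), (19) and Lemma 7. For $\varphi\in\{b,\sigma\}$ we obtain

$$
\big\|\varphi(t_m,I_m\widetilde X^i,I_m\widetilde\mu)-\varphi(s,X^i_{\cdot\wedge s},\mu_{\cdot\wedge s})\big\|_p\le C\big(e(s)+\varepsilon(N,M)\big).
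$$

Since $p\ge2$, the BDG and Minkowski inequalities yield

$$
e(t)^2\le C\int_0^te(s)^2ds+C\varepsilon(N,M)^2.
$$

Gronwall's lemma gives $\mathcal E_4=e(T)\le C\varepsilon(N,M)$. By (19), the same bound holds for $\mathcal E_2$. It therefore holds for $\mathcal E_1$ and $\mathcal E_3$ as well.

### 6.3 Lower bound

For each of the three terms of $\varepsilon(N,M)$, we give an element of $\mathfrak C$ for which both $\mathcal E_1$ and $\mathcal E_3$ are at least a constant times that term. This suffices, since the largest term is at least $\varepsilon(N,M)/3$.

Below, $c_1>0$ depends only on $L,T,\gamma$ and is small enough for (A1)–(A3) to hold. Comparing means at time $T$ shows that

$$
\min\{\mathcal E_1,\mathcal E_3\}\ge|\mathbb E\widetilde X^1_T-\mathbb EX_T|. \tag{20}
$$

**The term $R(N)^{1/p}$.** Let $\mu_0$ be the law from Theorem 2(b), dilated by $\min\{1,L\}$. Take

$$
\sigma=0,\qquad b(t,x,\nu)=c_1W_p(\nu_0,\mu_0)e_1 .
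$$

Time $0$ already gives $\mathcal E_1\ge\|W_p(\widetilde\mu_0,\mu_0)\|_p\ge cR(N)^{1/p}$.

The exact solution is constant in time, whereas $\widetilde X^1_T-\widetilde X^1_0=c_1TW_p(\widetilde\mu_0,\mu_0)e_1$. Thus $\widetilde X^1$ is at distance at least $\frac12c_1TW_p(\widetilde\mu_0,\mu_0)$ from every constant path. Hence $\mathcal E_3\ge cR(N)^{1/p}$.

**The term $M^{-\gamma}$.** Take $X_0=0$, $\sigma=0$ and $b(t)=c_1\operatorname{dist}(t,h\mathbb Z)^\gamma e_1$. The scheme stays at $0$, while

$$
|X_T|=\frac{c_1T(h/2)^\gamma}{1+\gamma}.
$$

Now apply (20).

**The term $\sqrt{\log(eM)/M}$.** The previous example covers $M=1$. For $M\ge2$, let $n=\lfloor M/2\rfloor$ and

$$
\Psi(x)=\max_{0\le m<n}\Big|x^{(1)}_{t_m+h/2}-\tfrac12\big(x^{(1)}_{t_m}+x^{(1)}_{t_{m+1}}\big)\Big|,
$$

where $x^{(1)}$ is the first coordinate of $x$. This functional is $2$-Lipschitz, depends only on $x|_{[0,T/2]}$, and vanishes on every interpolated path $I_my$.

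Take $X_0=0$ and $b(t,x)=c_1(t-T/2)_+\Psi(x)e_1$. Let $\sigma$ be the constant matrix whose only nonzero entry is $\sigma_{11}=c_1$. The scheme has zero drift, so $\mathbb E\widetilde X^1_T=0$. The exact solution equals $c_1B^{(1)}e_1$ on $[0,T/2]$, so

$$
|\mathbb EX_T|=\frac{c_1^2T^2}8\,\mathbb E\Psi(B).
$$

The variable $\Psi(B)$ is the largest absolute value of $n$ independent $\mathcal N(0,h/4)$ variables. Its mean is at least $c\sqrt{h\log(en)}$. Applying (20) completes the proof of Theorem 1. ∎
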